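\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ord}{\operatorname{ord}}

\title{Residues, the Dedekind $\eta$-function and Specialized Macdonald Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that Macdonald's identity for $\eta^{2k^2-k}$, which Milas obtained as the denominator formula of the $c_{2,2k+1}$ Virasoro minimal models, expresses the vanishing of the residue of one elliptic function with one pole. The resulting proof takes a few lines. It uses no representation theory, no modular transformation and no triple product identity. With two applications of the residue theorem we also prove Milas's formula for every $c_{s,t}$ series, with an explicit constant.
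\end{abstract}

\section{Introduction}

Macdonald \cite{Ma} attached to each reduced affine root system an identity between a series and an infinite product. Specializations of these identities give expansions for powers of
$$\eta=q^{1/24}\prod_{n\ge1}(1-q^n).$$
Milas \cite{M1} found another source of such expansions. For coprime $s,t\ge2$, the Virasoro minimal series of central charge $c_{s,t}=1-6(s-t)^2/st$ has $k=(s-1)(t-1)/2$ irreducible modules. He proved that the Wronskian of the numerators of their characters is a multiple of $\eta^{2k^2-k}$. For $(s,t)=(2,3)$ this is Euler's pentagonal number theorem, and for $(s,t)=(2,2k+1)$ it is a specialized Macdonald identity of type $BC_k$.

Let us review the available proofs. The one in \cite{M1} rests on the character formula for minimal models, a singular vector in the vacuum module, and Zhu's differential equations. The $BC_k$ identity can also be specialized from the multivariable Macdonald identity. That identity follows from the Weyl--Kac formula \cite{Ka}, and it has elementary proofs by Stanton \cite{St} and by Rosengren and Schlosser \cite{RS}; see also Toh \cite{To} for an approach through determinants of theta functions. Along this route one finds a product in $k$ variables, determines a remaining factor depending on $q$, and passes to a limit.

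The shortest argument known to us is the modular one; see \cite{As,BF,M2,Mas,Ga} for versions of it. It needs the transformation law of the theta series, the resulting law for their Wronskian, the transformation law of $\eta$, the order of the Wronskian at the cusp, and the fact that a bounded modular function is constant. This suggests a question:

\medskip\noindent
{\em Can these identities be proved with $\tau$ held fixed, using only functions of one elliptic variable?}
\medskip

They can. We first treat the main theorem of \cite{M1}.

\begin{theorem}[$c_{2,2k+1}$-denominator formula]\label{main}
For every integer $k\ge1$,
\begin{equation}\label{bck}
\eta^{2k^2-k}=C_k\sum_{{\bf n}\in\mathbb Z^k}(-1)^{n_1+\cdots+n_k}\chi_D({\bf n})\,q^{L({\bf n})},
\end{equation}
where
\begin{align*}
L({\bf n})&=\frac{2k^2-k}{24}+\sum_{i=1}^k\frac{(2k+1)n_i^2+(2i-1)n_i}{2},\\
\chi_D({\bf n})&=\prod_{1\le i<j\le k}\Big((2i-1+(4k+2)n_i)^2-(2j-1+(4k+2)n_j)^2\Big),\\
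C_k^{-1}&=2^{k(k-1)}\prod_{1\le i<j\le k}(i-j)(i+j-1).
\end{align*}
\end{theorem}

The arXiv version of \cite[Theorem 1.1]{M1} has an extra factor $(-1)^{k(k-1)/2}$ on the right. This is a misprint: $C_k\chi_D({\bf 0})=1$, so the leading coefficients agree without it. The formula for general $(s,t)$, which is \cite[Theorem 7.2]{M1}, is Theorem \ref{general} below.

The proof of Theorem \ref{main} runs as follows.
\begin{itemize}
\item The sum in (\ref{bck}) is, up to a constant, the Wronskian $W$ of $k$ theta constants $f_i(0)$.
\item We replace the last row of $W$ by the theta functions $f_i(z)$ and divide by $\theta(z)^{2k+1}$, where $\theta$ is Jacobi's product. The quotient is elliptic, with one pole modulo periods.
\item The residue at that pole is a non-zero constant times $W'-(2k^2-k)W\eta'/\eta$, and it must vanish.
\end{itemize}
The only fact needed about elliptic functions is that their residues in a period parallelogram add up to zero. For general $(s,t)$ we also use that an elliptic function without poles is constant. Both facts are in \cite[\S20.12]{WW}.

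Several ingredients are borrowed. Writing the sum as a Wronskian and finding its logarithmic derivative is Milas's idea \cite{M1}. Deriving relations among theta constants from the residue theorem is a standard method \cite{FK,Li,Mat}. The function $\theta^{-(2k+1)}$ appears together with the same theta series in Zwegers's work on Appell functions \cite{Zw}. Wronskians in the elliptic variable were used for type $A$, together with modularity, by Gazda \cite{Ga}. The local computation in Section 5 is the method of Frobenius \cite[Ch.~XVI]{In}. Our contribution is to recognize the identity as a single residue and to extend that argument to all $(s,t)$; we have not found either in the literature.

Throughout, $\tau$ lies in the upper half-plane, $\omega=2\pi\ii\tau$, $q^a=e^{a\omega}$, and $\Lambda=2\pi\ii\mathbb Z+\omega\mathbb Z$. ``Elliptic'' means meromorphic in $z$ and $\Lambda$-periodic. A prime denotes $q\,d/dq$, and $\partial$ denotes $d/dz$.

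\section{Determinants}

Write $V(x_1,\dots,x_k)=\prod_{i<j}(x_j-x_i)$ for the Vandermonde determinant. For functions $y_1,\dots,y_k$ of $\tau$, let $W$ be their Wronskian, the determinant with rows $(y_1^{(p)},\dots,y_k^{(p)})$ for $p=0,\dots,k-1$. We use two familiar properties.

First, $W'$ is the determinant obtained by replacing the last row of $W$ by $(y_1^{(k)},\dots,y_k^{(k)})$, since differentiating any other row produces two equal rows.

Second, if $y_i=\sum_n b_i(n)q^{e_i(n)}$, then linearity in each column gives
\begin{equation}\label{vander}
W=\sum_{n_1,\dots,n_k}\Big(\prod_{i=1}^k b_i(n_i)\Big)V\big(e_1(n_1),\dots,e_k(n_k)\big)\,q^{e_1(n_1)+\cdots+e_k(n_k)}.
\end{equation}
All our series have bounded coefficients and quadratically growing exponents. They converge absolutely and locally uniformly, as do their termwise derivatives.

\section{Theta functions}

The product
$$\theta(z)=(e^{z/2}-e^{-z/2})\prod_{n\ge1}\frac{(1-q^ne^z)(1-q^ne^{-z})}{(1-q^n)^2}$$
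is entire and odd. Its zeros are simple and are the points of $\Lambda$. Shifting the factors gives
\begin{equation}\label{thetaper}
\theta(z+2\pi\ii)=-\theta(z),\qquad \theta(z+\omega)=-q^{-1/2}e^{-z}\theta(z).
\end{equation}
The $n$-th factor is $1-q^n(1-q^n)^{-2}z^2+O(z^4)$, and
$$\frac1{24}-\sum_{n\ge1}\frac{q^n}{(1-q^n)^2}=\frac1{24}-\sum_{n,j\ge1}jq^{nj}=\frac{\eta'}{\eta}.$$
Therefore
\begin{equation}\label{thetaexp}
\theta(z)=z\Big(1+\frac{\eta'}{\eta}z^2+O(z^4)\Big).
\end{equation}

Now let $\mu>0$ be rational. To a bounded function $c$ on $\mathbb Q$, supported in $\frac1N\mathbb Z$ for some $N$, attach the entire function
$$f_c(z)=\frac12\sum_x c(x)\,q^{x^2/2\mu}e^{xz}.$$
Then
\begin{equation}\label{rules}
f_c(-z),\qquad f_c(z+2\pi\ii),\qquad q^{\mu/2}e^{\mu z}f_c(z+\omega)
\end{equation}
are the functions attached to $c(-x)$, $e^{2\pi\ii x}c(x)$ and $c(x-\mu)$, respectively. For the last one, complete the square in the exponent of $q$.

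\begin{lemma}\label{key}
Let $f_1,\dots,f_k$ be attached to even functions $c_1,\dots,c_k$, and let $W$ be the Wronskian of the functions $y_i=f_i(0)$. Let $F(z)$ be the determinant obtained by replacing the last row of $W$ by $(f_1(z),\dots,f_k(z))$. Then near $z=0$
$$\frac{F(z)}{\theta(z)^{\mu}}=\frac{(2\mu)^{k-1}}{(2k-2)!}\,z^{2k-2-\mu}\big(W+\mu Rz^2+O(z^4)\big),\qquad R=\frac{W'}{2k^2-k}-\frac{\eta'}{\eta}W .$$
If $R=0$ for all $\tau$, then $W$ is a constant multiple of $\eta^{2k^2-k}$.
\end{lemma}

\begin{proof}
Since $c_i$ is even, expanding $e^{xz}$ gives
$$f_i(z)=\sum_{p\ge0}\frac{(2\mu)^pz^{2p}}{(2p)!}\,y_i^{(p)}.$$
Substitute this in $F$. The terms with $p<k-1$ repeat an earlier row and contribute nothing. The next two terms give
$$F(z)=\frac{(2\mu)^{k-1}z^{2k-2}}{(2k-2)!}\,W+\frac{(2\mu)^{k}z^{2k}}{(2k)!}\,W'+O(z^{2k+2}).$$
Multiply by $\theta^{-\mu}=z^{-\mu}\big(1-\mu(\eta'/\eta)z^2+O(z^4)\big)$, which follows from (\ref{thetaexp}). Finally, $R=0$ says that $(W/\eta^{2k^2-k})'=0$.
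\end{proof}

\section{The Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\mu=2k+1$ and put $x_i(n)=i-\frac12+\mu n$ for $1\le i\le k$. Let $c_i$ be $(-1)^n$ at the points $\pm x_i(n)$, $n\in\mathbb Z$, and zero elsewhere. These points are distinct because $0<2i-1<\mu$.

Each $c_i$ is even, is supported in $\frac12+\mathbb Z$, and satisfies $c_i(x-\mu)=-c_i(x)$. By (\ref{rules}), the $f_i$, and hence their linear combination $F$, satisfy
$$F(z+2\pi\ii)=-F(z),\qquad F(z+\omega)=-q^{-\mu/2}e^{-\mu z}F(z).$$
As $\mu$ is odd, $\theta^\mu$ satisfies the same equations by (\ref{thetaper}). So $F/\theta^\mu$ is elliptic and has no poles off $\Lambda$, and its residue at $0$ must vanish. Since $2k-2-\mu=-3$, Lemma \ref{key} shows that this residue is a non-zero constant times $R$. Thus $W$ is a constant multiple of $\eta^{2k^2-k}$.

It remains to write out $W$. We have $y_i=\sum_n(-1)^nq^{x_i(n)^2/2\mu}$. From $\sum_{i=1}^k(2i-1)^2=k(2k-1)\mu/3$ we get $\sum_i x_i(n_i)^2/2\mu=L({\bf n})$, so (\ref{vander}) reads
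$$W=(-8\mu)^{-k(k-1)/2}\sum_{{\bf n}\in\mathbb Z^k}(-1)^{n_1+\cdots+n_k}\chi_D({\bf n})\,q^{L({\bf n})}.$$
The exponent $L({\bf n})$ exceeds $(2k^2-k)/24$ unless ${\bf n}={\bf 0}$. Hence the last sum equals $\chi_D({\bf 0})\,\eta^{2k^2-k}$, and $\chi_D({\bf 0})=C_k^{-1}$.
\end{proof}

\section{General case}

Let $2\le s<t$ be coprime and put $k=(s-1)(t-1)/2$. For $1\le m<s$ and $1\le n<t$ define
$$\chi_{m,n}(r)=\begin{cases}\phantom{-}1& r\equiv\pm(ns-mt)\pmod{2st},\\ -1& r\equiv\pm(ns+mt)\pmod{2st},\\ \phantom{-}0&\text{otherwise.}\end{cases}$$
The series $\sum_{r\ge0}\chi_{m,n}(r)q^{r^2/4st}$ are the numerators of the $c_{s,t}$ characters, although we shall not use this.

The $2k$ integers $ns-mt$ are distinct and non-zero. The substitution $(m,n)\mapsto(s-m,t-n)$ changes their sign and preserves $\chi_{m,n}$. List the $k$ pairs with $ns>mt$ in any order. Let $\chi_1,\dots,\chi_k$ be the corresponding functions and $\rho_1,\dots,\rho_k$ the corresponding values of $ns-mt$.

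\begin{theorem}[$c_{s,t}$-denominator formula]\label{general}
We have
\begin{equation}\label{cst}
\sum_{r_1,\dots,r_k\ge0}\Big(\prod_{i=1}^k\chi_i(r_i)\Big)V(r_1^2,\dots,r_k^2)\,q^{(r_1^2+\cdots+r_k^2)/4st}=C_{s,t}\,\eta^{2k^2-k},
\end{equation}
where $C_{s,t}=V(\rho_1^2,\dots,\rho_k^2)\ne0$.
\end{theorem}

We shall apply Lemma \ref{key} with
$$\mu=\frac{s}{2t}.$$
The quotient $F/\theta^\mu$ is no longer elliptic. However, it satisfies a differential equation with elliptic coefficients, and we take residues of those coefficients instead.

Fix $\tau$. Choose an integer $u$ with $u\equiv1\pmod{2t}$ and $u\equiv-1\pmod{2s}$. Modulo $2st$ we have $u^2\equiv1$, $us\equiv s$ and $ut\equiv-t$. Let $X$ be the space of functions $\chi:\mathbb Z/2st\mathbb Z\to\mathbb C$ with $\chi(ur)=-\chi(r)$. Let $U$ be the space of the functions $f_c$ with $c(r/2t)=\chi(r)$, that is, of
$$\frac12\sum_{r\in\mathbb Z}\chi(r)\,q^{r^2/4st}e^{rz/2t},\qquad\chi\in X.$$
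By uniqueness of Fourier coefficients, $U$ is isomorphic to $X$. Since $u(ns-mt)\equiv ns+mt$, each $\chi_i$ is an even element of $X$.

\begin{lemma}\label{space}
The three operations in (\ref{rules}) map $U$ bijectively to itself. The dimension of $U$ is $M=(s-1)t\ge3$. Its even and odd parts have dimensions $k$ and $l=k+s-1$.
\end{lemma}

\begin{proof}
The operations replace $\chi(r)$ by $\chi(-r)$, $e^{\pi\ii r/t}\chi(r)$ and $\chi(r-s)$. They are injective, and they preserve $X$ because $ur\equiv r\pmod{2t}$ and $us\equiv s\pmod{2st}$.

Modulo $2st$, we have $ur\equiv r$ exactly when $s\mid r$, and $ur\equiv-r$ exactly when $t\mid r$. The first statement gives $\dim X=(2st-2t)/2=M$. An even $\chi\in X$ vanishes on the multiples of $s$ and of $t$. The other $2(s-1)(t-1)$ classes form $k$ orbits $\{\pm r,\pm ur\}$ of size four, and each orbit carries one free value of $\chi$. So the even part has dimension $k$, and the odd part has dimension $M-k=l$.
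\end{proof}

Put
$$J=\{0,2,\dots,2k-2\}\cup\{1,3,\dots,2l-1\}.$$
Since $k+l=M$, $l-k=s-1$ and $M\mu=\binom s2$, we have
\begin{equation}\label{sumJ}
\sum_{e\in J}e=k(k-1)+l^2=\binom M2+\binom s2=\binom M2+M\mu .
\end{equation}
Choose a basis $\phi_1,\dots,\phi_M$ of $U$, consisting of even and odd functions, whose orders of vanishing $e_1,\dots,e_M$ at $0$ are distinct. Then $k$ of the $e_j$ are even and $l$ are odd. So $\sum_j e_j$ is at least the sum (\ref{sumJ}), with equality only if $\{e_1,\dots,e_M\}=J$.

\begin{lemma}\label{ode}
We have $\{e_1,\dots,e_M\}=J$. The functions $\theta^{-\mu}\phi$, $\phi\in U$, are annihilated by an operator
$$\mathcal L=\partial^M+a_1\partial^{M-1}+\cdots+a_M$$
with $a_1=0$, where each $a_i$ is elliptic, has no poles off $\Lambda$, and is such that $z^ia_i(z)$ is even and holomorphic at $0$.
\end{lemma}

\begin{proof}
Let $\nabla=\partial-\mu(\partial\theta)/\theta$, so that $\partial^p(\theta^{-\mu}\phi)=\theta^{-\mu}\nabla^p\phi$ for any local branch of $\theta^{-\mu}$. For $0\le i\le M$, let $\Delta_i$ be the determinant with rows $(\nabla^p\phi_1,\dots,\nabla^p\phi_M)$, where $0\le p\le M$ and $p\ne M-i$. It is meromorphic, with no poles off $\Lambda$. Row operations show that $\Delta_0=\det(\partial^p\phi_j)$, so $\Delta_0$ is entire and not identically zero. By Cramer's rule there are unique meromorphic functions $a_i$, namely $a_i=\pm\Delta_i/\Delta_0$, such that
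$$\nabla^M\phi+a_1\nabla^{M-1}\phi+\cdots+a_M\phi=0\qquad(\phi\in U).$$
By (\ref{thetaper}), the second and third operations in (\ref{rules}) commute with $\nabla$. The first anticommutes with it, since $\theta$ is odd. Apply them to the last equation. Uniqueness and Lemma \ref{space} show that $a_i$ is elliptic and that $a_i(-z)=(-1)^ia_i(z)$.

Since $\nabla$ lowers the order at $0$ by at most one,
\begin{equation}\label{order}
\ord_0\Delta_i\ \ge\ \sum_je_j-\binom M2-i\ \ge\ M\mu-i .
\end{equation}
The Wronskian in $z$ of the $\theta^{-\mu}\phi_j$ is $\theta^{-M\mu}\Delta_0$, and $-a_1$ is its logarithmic derivative:
$$-a_1=\frac{\partial\Delta_0}{\Delta_0}-M\mu\,\frac{\partial\theta}{\theta}.$$
The residue of this elliptic function is $\ord_0\Delta_0-M\mu\ge0$ at $0$, and $\ord_z\Delta_0\ge0$ at any $z\notin\Lambda$. The residues add up to zero, so all of them vanish. Thus $\Delta_0$ has no zeros off $\Lambda$, and $\ord_0\Delta_0=M\mu$.

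It follows that $a_1$ has no poles. It is therefore constant, and being odd it is zero. Equality holds throughout (\ref{order}) for $i=0$, so $\{e_1,\dots,e_M\}=J$. Finally, $a_i=\pm\Delta_i/\Delta_0$ has no poles off $\Lambda$, and $\ord_0a_i\ge-i$ by (\ref{order}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Write $a_i=z^{-i}(\alpha_i+\beta_iz^2+O(z^4))$. Then $\beta_1=0$ because $a_1=0$. Also $\beta_3=0$, because it is the residue of $a_3$, which has no poles off $\Lambda$. With $(x)_p=x(x-1)\cdots(x-p+1)$, we obtain
$$\mathcal Lz^x=z^{x-M}\big(P(x)+Q(x)z^2+O(z^4)\big),$$
where $P$ is a monic polynomial of degree $M$ and
\begin{equation}\label{Q}
Q(x)=\beta_2\,(x)_{M-2}+\sum_{4\le i\le M}\beta_i\,(x)_{M-i}.
\end{equation}
Hence a solution of $\mathcal Lg=0$ of the form $g=z^x(A+Bz^2+O(z^4))$ satisfies
\begin{equation}\label{frob}
A\,P(x)=0,\qquad A\,Q(x)+B\,P(x+2)=0 .
\end{equation}

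We claim that $Q=0$. The solution $\theta^{-\mu}\phi_j$ has the above form with $x=e_j-\mu$ and $A\ne0$. So the roots of $P$ are exactly the numbers $e-\mu$ with $e\in J$. If $e\in J$ is neither $2k-2$ nor $2l-1$, then $e+2\in J$, and (\ref{frob}) gives $Q(e-\mu)=0$. This produces $M-2$ distinct roots of $Q$. By (\ref{sumJ}), their sum is
$$\binom M2-(2k-2-\mu)-(2l-1-\mu)=\binom{M-2}2+2\mu .$$
If $Q\neq0$, then $Q$ has degree $M-2$ and these are all its roots. By (\ref{Q}), their sum is then the sum of the roots of $(x)_{M-2}$, which is $\binom{M-2}2$. This contradicts $\mu\ne0$, and the claim follows.

Now let $f_1,\dots,f_k\in U$ correspond to $\chi_1,\dots,\chi_k$, and form $W$ and $F$ as in Lemma \ref{key}. Then $F\in U$, so (\ref{frob}) applies to $\theta^{-\mu}F$ with $x=2k-2-\mu$. It gives $R\,P(2k-\mu)=0$. Since $2k\notin J$, we conclude that $R=0$. As $\tau$ was arbitrary, $W$ is a constant multiple of $\eta^{2k^2-k}$.

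Here $y_i=\sum_{r\ge0}\chi_i(r)q^{r^2/4st}$, so by (\ref{vander}) the left side of (\ref{cst}) is $(4st)^{k(k-1)/2}W$. The support of $\chi_i$ in $[0,2st)$ consists of
$$\rho_i,\qquad 2st-\rho_i,\qquad \rho_i+2mt,\qquad \rho_i+2(t-n)s,$$
where $(m,n)$ is the $i$-th pair. The least of these is $\rho_i$, since $0<\rho_i<st$. The lowest power of $q$ on the left of (\ref{cst}) therefore has coefficient $V(\rho_1^2,\dots,\rho_k^2)$, which is non-zero because the $\rho_i$ are distinct and positive. This determines the constant.
\end{proof}

\begin{remark}
Comparing leading exponents in (\ref{cst}) gives $\sum_i\rho_i^2/4st=(2k^2-k)/24$. This is equivalent to the ``strange formula'' of \cite[Section 5]{M1}. The modular proof needs it as an input, whereas here it is a consequence.
\end{remark}

\section{The $c_{3,4}$ example}

For the Ising model, $(s,t)=(3,4)$, we have $k=3$ and $(\rho_1,\rho_2,\rho_3)=(1,2,5)$. The three series begin
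$$y_1=q^{1/48}-q^{49/48}+\cdots,\quad y_2=q^{4/48}-q^{100/48}+\cdots,\quad y_3=q^{25/48}-q^{121/48}+\cdots.$$
The left side of (\ref{cst}) is
\begin{multline*}
q^{5/8}\Big(V(1,4,25)-V(49,4,25)\,q-\big(V(1,100,25)+V(1,4,121)\big)q^2+\cdots\Big)\\
=1512\,q^{5/8}\,(1-15q+90q^2+\cdots),
\end{multline*}
in agreement with $1512\,\eta^{15}$.

\section{Conclusion and future work}

\begin{itemize}
\item[(i)] Theorem \ref{main} follows from one Taylor expansion and one residue. The exponent $2k^2-k$ arises as half the ratio of the factorials $(2k)!$ and $(2k-2)!$, and $\eta$ enters only through the cubic coefficient of $\theta$.
\item[(ii)] For Theorem \ref{general} the gain is in prerequisites rather than in length. The modular argument is brief once its inputs are quoted, while Section 5 uses only linear algebra and the two facts about elliptic functions stated in the introduction.
\item[(iii)] For general $(s,t)$ we do not know a single explicit elliptic function, as simple as $F/\theta^{2k+1}$, whose residue is $R$. It would be interesting to find one.
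\end{itemize}

\end{document}
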